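\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{thm}{Theorem}
\newtheorem{thm1}{Theorem}[section]
\newtheorem{lemma}[thm1]{Lemma}
\newtheorem{proposition}[thm1]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm1]{Remark}
\newtheorem{notation}[thm1]{Notation}

\begin{document}
\begin{frontmatter}
\title{Periodicity and exponential growth of Jacobian algebras
without mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valdivieso-D\'iaz, building on work of Ladkani and of Geiss,
Labardini-Fragoso and Schr\"oer, proved that the Jacobian algebra of a tagged
triangulation of a closed surface, other than a sphere with at most four
punctures, is symmetric and tame, has exponential growth, and has only tubes
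of rank $1$ or $2$ in its stable Auslander-Reiten quiver. We give a short
proof of all four assertions which applies directly to every triangulation.
It uses no flips, mutations, cluster categories or derived equivalences. The
main tool is a weight on the corners of the triangulation, supplied by Hall's
marriage theorem.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. A quiver
with potential $(Q,W)$ has a Jacobian algebra $\cP(Q,W)$, obtained from the
complete path algebra by factoring out the closed ideal generated by the
cyclic derivatives of $W$ \cite{DWZ08}. Labardini-Fragoso \cite{LF09,LF16}
attached a quiver with potential $(Q(\TT),W(\TT))$ to each tagged
triangulation $\TT$ of a marked surface in the sense of \cite{FST08}. This
note is about the following result of Valdivieso-D\'iaz \cite{V16}.

\begin{thm}
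Let $\TT$ be any tagged triangulation of a closed connected oriented surface
$S$ with a finite set $M\neq\emptyset$ of punctures, where $|M|\geq5$ if $S$
is a sphere. Then $\Lambda=\cP(Q(\TT),W(\TT))$ is a finite-dimensional
symmetric algebra, it is tame of exponential growth, and every component of
its stable Auslander-Reiten quiver is a tube of rank $1$ or $2$.
\end{thm}

The proof in \cite{V16} starts from well-chosen triangulations, for which
symmetry is due to Ladkani \cite{Lad12} and tameness to Geiss,
Labardini-Fragoso and Schr\"oer \cite{GLFS16}. It reaches the other
triangulations through the compatibility of flips with mutations, the
behaviour of families of modules under mutation, and the generalized cluster
category. The sphere with five punctures needs a separate argument. Ladkani
\cite{Lad14} passes between triangulations by derived equivalences. Erdmann
and Skowro\'nski \cite{ES18,ES20} treat their weighted surface algebras by
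computing explicit resolutions. Closest to this note is the work of Demonet
\cite{Dem16}. He obtains a basis, symmetry and tameness for all
triangulations, as part of a general theory of algebras defined by relations
along the polygons of a partial triangulation.

Our proof rests on one observation. There are more triangles than punctures,
and Hall's theorem turns this into positive weights on the corners, with sum
$1$ around each puncture and sum less than $1$ in each triangle. Every Jacobian
relation then raises the weight. This gives a spanning set, a symmetrizing
form and a degeneration to a tame algebra, in a few lines each. Periodicity
follows from the symmetry of the second derivatives of the potential, and
exponential growth from two closed walks along the arcs. Besides Hall's
theorem and standard facts on finite-dimensional algebras, we use
Crawley-Boevey's classification for clannish algebras and Geiss' theorem on
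degenerations. Neither concerns surfaces or potentials.

Several ingredients are borrowed. The basis is that of \cite{Lad12,Dem16}.
Self-folded triangles are replaced by idempotent loops in \cite{GLFS16,Dem16},
and tameness is proved by degeneration in \cite{GLFS16,Lad14}. The self-dual
complex in Proposition~\ref{periodic} is well known \cite{Gi06}; see
\cite{HI11,BS26} for related results on self-injective algebras. Composing two
bands to get exponential growth goes back to \cite{Sk87} and is the method of
\cite{V16}. The weights resemble the angle structures of \cite{Ri03}, and
Lemma~\ref{trace} is an argument in the style of the diamond lemma \cite{Be78}.
What seems to be new is the use of these weights, the resulting construction of
the symmetrizing form, and the uniform construction of the two bands.

\begin{notation}\label{notation}
By definition \cite[Section 3]{LF16}, $(Q(\TT),W(\TT))$ is the reduced part of
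the unreduced quiver with potential $(\widehat Q,\widehat W)$ of an ideal
triangulation, formed with non-zero scalars $x_p$, $p\in M$. The tags affect
only the signs of these scalars, which we allow to be arbitrary. Reduction
preserves the Jacobian algebra \cite[Section 4]{DWZ08}, so
$\Lambda=\cP(\widehat Q,\widehat W)$.

A self-folded triangle has a folded side, an enclosed puncture, and an outer
side which we call a \emph{special arc}. Let $\Delta$ be the set of triangles
that are not self-folded, and $P$ the set of punctures that are not enclosed.
From now on \emph{triangle} means an element of $\Delta$, and \emph{corner}
means a corner of such a triangle. Each triangle has three distinct sides. Each
special arc is a side of exactly one triangle, since $S$ is not a sphere with
three punctures. Let $d_p$ be the number of corners at $p\in P$.

A corner leading counterclockwise from the side $i$ to the side $j$ contributes
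to $\widehat Q$ an arrow $i'\to j'$ whenever $i'$ is $i$ or the folded side
enclosed by $i$, and likewise for $j'$. The potential $\widehat W$ has two
kinds of terms. A triangle contributes all $3$-cycles formed by the arrows of
its corners, with a factor $-x_q^{-1}$ for each folded side visited, where $q$
is the enclosed puncture on that side. A puncture $p\in P$ contributes $x_p$
times the cycle around $p$, which visits folded sides in place of special arcs.

We merge each special arc with its folded side. Let $Q$ have as vertices the
arcs other than folded sides, with one \emph{ordinary} arrow for each corner
and one \emph{special loop} $\eps$ at each special arc. Then
$A=kQ/(\eps^2-\eps)$ is isomorphic to $k\widehat Q$: the loop $\eps$ is the
idempotent of the folded side, and an ordinary arrow is the sum of the arrows
of its corner. Paths are read from left to right and have no factor
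$\eps\eps$. Absorbing each factor $-x_q^{-1}$ into the arrows that end at the
corresponding folded side, we bring the potential to the form
\[
W=\sum_{\text{triangles}}\alpha\beta\gamma-\sum_{p\in P}c_p\,\omega_p ,
\qquad c_p\in k^\times .
\]
Here the \emph{puncture cycle} $\omega_p$ runs through the corners at $p$, and
through $\eps$ whenever it meets a special arc. The cyclic derivatives of
$\widehat W$ are the components, with respect to the vertices of $\widehat Q$,
of the derivatives of $W$ by ordinary arrows. Hence
$\Lambda=\varprojlim A/(I+\fm^N)$, where $\fm$ is generated by the ordinary
arrows and $I$ by the relations
\begin{equation}\label{rel}
\alpha\beta=c_p\,v\qquad
(\alpha\beta\gamma\text{ a triangle, }\gamma v\text{ a rotation of }\omega_p).
\end{equation}
We call the path $\alpha\beta$ a \emph{bend}, and its replacement by $c_pv$ a
\emph{substitution}.

Each arrow $a$ of $Q$ occurs exactly once in exactly one $\omega_p$. Write
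$\omega(a)$ for $c_p$ times the rotation of $\omega_p$ that begins with $a$,
and $a'$ for the other arrow with the same source as $a$. A path of length two
is either a bend or part of a puncture cycle, and never both. The two
substitutions in a triangle $\alpha\beta\gamma$ give $\omega(\alpha)$ and
$\omega(\alpha')$. Thus
\begin{equation}\label{socle}
\omega(a)\equiv\omega(a')\pmod I\qquad\text{for every arrow }a.
\end{equation}
\end{notation}

\section{Proof of the results}

We begin with a general fact, which reduces periodicity to symmetry.

\begin{proposition}\label{periodic}
Let $B=\cP(Q',W')$, where $W'$ is a finite linear combination of cycles of
length at least two. If $B$ is finite-dimensional and symmetric, then
$\tau^2X\cong X$ for every indecomposable non-projective $B$-module $X$.
\end{proposition}

\begin{proof}
The kernel $J$ of $kQ'\to B$ contains all paths of some length $N$. It is
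generated by the cyclic derivatives and the paths of length $2N$, and the
latter lie in $J^2$. So the cyclic derivatives generate the bimodule $J/J^2$.
Put $[i,j]=Be_i\otimes_k e_jB$ and
\[
F_0=\bigoplus_i[i,i],\qquad F_1=\bigoplus_{a:i\to j}[i,j],\qquad
F_2=\bigoplus_{a:i\to j}[j,i].
\]
The standard exact sequence $J/J^2\to F_1\to F_0\to B\to0$ (see \cite{BK99})
now gives an exact sequence of bimodules
\begin{equation}\label{pres}
F_2\xrightarrow{\ H\ }F_1\longrightarrow F_0\longrightarrow B\longrightarrow0 .
\end{equation}
The component of $H$ from the summand of $a$ to that of $b$ sends $u\otimes v$
to $\sum\lambda\,ux\otimes yv$, summed over all ways of reading a term of $W'$
cyclically as $\lambda\,axby$.

Let $t$ be a symmetrizing form of $B$. The perfect pairing
$\langle u\otimes v,u'\otimes v'\rangle=t(uv')\,t(vu')$ identifies the
$k$-dual of $[i,j]$ with $[j,i]$ as a bimodule. Since
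\[
\langle ux\otimes yv,\,u'\otimes v'\rangle=
\langle u\otimes v,\,u'y\otimes xv'\rangle
\]
and $axby$ is a rotation of $byax$, the map $H$ is its own dual. Also $B$ is
its own dual. So \eqref{pres} and its dual splice along $H$ to an exact
sequence
\[
0\to B\to F_0\to F_2\xrightarrow{\ H\ }F_1\to F_0\to B\to0 .
\]
It splits as a sequence of one-sided modules. Tensoring with $X$ therefore
gives $\Omega^4X\cong X$. Finally, $\tau\cong\Omega^2$ for symmetric algebras
\cite[IV.3]{ARS97}.
\end{proof}

Next we construct the weights. For $X\subseteq P$, let $N(X)$ be the set of
triangles with a vertex in $X$.

\begin{lemma}\label{weights}
We have $|N(X)|>|X|$ for every non-empty $X\subseteq P$. Moreover, the corners
can be given positive rational weights with sum $1$ at each $p\in P$ and sum
less than $1$ in each triangle.
\end{lemma}

\begin{proof}
If $S$ has genus $g$, then Euler's formula gives $2|M|+4g-4$ triangles,
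counting the self-folded ones. Hence $|\Delta|-|P|=|M|+4g-4>0$, which settles
the case $N(X)=\Delta$.

Every $p\in P$ lies on at least two triangles. Indeed, take one triangle at
$p$. If its sides at $p$ were all special, then all three sides would be
special and $S$ would be a sphere with four punctures. So we can cross a side
at $p$ into a second triangle.

Now suppose $N(X)\neq\Delta$. List the triangles, starting outside $N(X)$, so
that each subsequent one shares a side with an earlier one. Each of these
brings at most one new puncture. So sending $p$ to the first triangle on which
it lies is an injection $X\to N(X)$. By the preceding paragraph it misses the
last member of $N(X)$, and the inequality follows.

Fix a triangle $T$. Every $X\subseteq P$ meets at least $|X|$ triangles other
than $T$. By Hall's marriage theorem \cite{Ha35}, we can choose one corner at
each $p\in P$, with no two in the same triangle and none in $T$. Give weight
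$1$ to the chosen corners and $0$ to the others, and average over all $T$. The
result $w_0$ has sum $1$ at each puncture and sum less than $1$ in each
triangle. For a small rational $\eta>0$, give a corner $\alpha$ at $p$ the
weight $(1-\eta)w_0(\alpha)+\eta/d_p$.
\end{proof}

Fix such weights $w$, with common denominator $D$. Put $w(\eps)=0$ and extend
$w$ additively to paths. Puncture cycles have weight $1$, and
\emph{every substitution strictly increases the weight}, because in
\eqref{rel} we have $w(\alpha\beta)<1-w(\gamma)=w(v)$.

By a \emph{cyclic word} we mean a closed path, taken up to rotation and the
rule $\eps\eps=\eps$.

\begin{lemma}\label{trace}
There is a linear form $t$ on $\Lambda$ such that $t(xy)=t(yx)$ for all $x,y$
and $t(\omega(a))=1$ for all arrows $a$, and which vanishes on every path of
weight at least $1$ that is not, as a cyclic word, a puncture cycle.
\end{lemma}

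\begin{proof}
We define $t$ on $A$. It will vanish on paths that are not closed and otherwise
depend only on the cyclic word, so that $t(xy)=t(yx)$. On cyclic words of
weight at least $1$ its values are prescribed by the statement. These values
are unchanged by substitutions: a word with a bend is not a puncture cycle, and
after a substitution its weight exceeds $1$, so both values are $0$.

We extend $t$, keeping this invariance, by descending induction on the weight.
Let $u$ be a cyclic word of weight less than $1$. If $u$ has no bend, put
$t(u)=0$. Otherwise let $t(u)$ be the value of $t$ on the result of a
substitution in $u$. We must compare the results for two different bends. If
the bends do not overlap, then making the other substitution in each result
leads to the same element, and induction applies. If they overlap, then
$u=\alpha\beta\gamma\,y$ for a triangle $\alpha\beta\gamma$, and the results
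are $\omega(\alpha)y$ and $\omega(\alpha')y$. If $y$ contains an ordinary
arrow, both have weight greater than $1$ and value $0$. If not, then $y$ is
trivial or a special loop, which both cycles absorb, and both values are $1$.

Thus $t$ vanishes on $I$. It vanishes on $\fm^N$ for large $N$ because corners
have positive weight. So it defines a form on $\Lambda$.
\end{proof}

\begin{proof}[Proof of symmetry]
For each vertex $i$ of $Q$ choose an arrow $a$ starting at $i$ and put
$z_i=\omega(a)$. Let $\cB$ consist of the $e_i$, the $z_i$, and the non-trivial
proper initial subpaths of rotations of puncture cycles.

Modulo $I$, every path is a multiple either of an element of $\cB$ of the same
weight or of a path of larger weight. For a path with a bend, make a
substitution. A path without bends winds around one puncture. If it is no
longer than the puncture cycle, it is a multiple of an element of $\cB$, by
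\eqref{socle}. If it is longer, then up to a scalar it either equals
$\omega(\eps)\eps$ or contains $\omega(a)a$ with $a$ ordinary. In the first
case $\omega(\eps)\eps\equiv\omega(\eps')\eps=\omega(\eps')$. In the second
case $\omega(a)a\equiv\omega(a')a$, which has the same weight and ends in a
bend. This proves the claim.

Paths of weight at least $N$ lie in $\fm^N$. Iterating the claim, we see that
$\cB$ spans each $A/(I+\fm^N)$. So $\Lambda$ is finite-dimensional and spanned
by $\cB$, and
\begin{equation}\label{normal}
\text{in $\Lambda$, each path $u$ is zero or a multiple of some $x\in\cB$ with
$w(x)\geq w(u)$.}
\end{equation}

Put $e_i^*=z_i$ and $z_i^*=e_i$. For any other $v\in\cB$, with first arrow $a$,
define $v^*$ by $vv^*=\omega(a)$. In all cases $t(vv^*)=1$. Given scalars
$\lambda_u$, $u\in\cB$, not all zero, choose $v$ with $\lambda_v\neq0$ of least
weight and, subject to this, of greatest length. Suppose $\lambda_u\neq0$ and
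$t(uv^*)\neq0$. As $uv^*$ has weight at least $1$, it is a puncture cycle as a
cyclic word, and $w(u)=w(v)$. If $v=z_i$, this forces $u=z_i$. Otherwise $u$
contains every arrow of $v$, and $u=v$ because $u$ is not longer than $v$.
Therefore
\[
t\Bigl(\sum_u\lambda_u\,u\,v^*\Bigr)=\lambda_v\neq0 .
\]
This shows both that $\cB$ is a basis of $\Lambda$ and that the symmetric form
$(x,y)\mapsto t(xy)$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of periodic module category]
Proposition~\ref{periodic}, applied to $(\widehat Q,\widehat W)$, shows that
$\tau^2$ fixes every vertex of the stable Auslander-Reiten quiver. By Lemma
\ref{weights} all $d_p\geq2$, so the paths with exactly one ordinary arrow
belong to $\cB$. Hence every arrow of the connected quiver $\widehat Q$ is
non-zero in $\Lambda$, and $\Lambda$ is connected. It is representation-infinite
by the proof of exponential growth below, which does not use periodicity. By
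Auslander's theorem \cite[VI.1]{ARS97} its Auslander-Reiten quiver has no
finite component, so the stable quiver has none either. An infinite stable
component containing a $\tau$-periodic module is a tube \cite{HPR80}, and here
its rank divides $2$.
\end{proof}

For the remaining assertions we recall some terminology. An algebra is
\emph{tame} if, for each $d$, all but finitely many of its indecomposable
modules of dimension $d$ occur as fibres $N\otimes_{k[X]}k[X]/(X-\nu)$ of
finitely many bimodules $N$ that are free of rank $d$ over $k[X]$. Let $\mu(d)$
be the least number of bimodules needed. The algebra has \emph{exponential
growth} if there is $r>1$ such that $\mu(d)>r^d$ for infinitely many $d$.

Take a quiver with special loops, and a set $Z$ of paths of length at least two
that begin and end with ordinary arrows. The quotient of the path algebra by
$Z$ and all $\eps^2-\eps$ is \emph{clannish} if at most two arrows start, and
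at most two end, at each vertex, and if for each ordinary arrow $a$ at most one
path $ab$ and at most one path $ba$ of length two lie outside $Z$. The
\emph{letters} are the ordinary arrows, their formal inverses, and the special
loops, each of which counts as its own inverse. A \emph{band} is a periodic
doubly infinite sequence of composable letters in which no letter is followed
by its inverse, and no element of $Z$ or inverse of one occurs. Bands are
\emph{equivalent} if they agree up to shift and inversion. We use two general
theorems.

\begin{thm1}[Crawley-Boevey \cite{CB89}; see also \cite{BC24}]\label{clans}
A finite-dimensional clannish algebra is tame. Each band of least period $d$
gives an algebraic family, indexed by $k\setminus\{0,1\}$, of pairwise
non-isomorphic indecomposable modules of dimension $d$. Modules from
inequivalent bands are not isomorphic.
\end{thm1}

The family comes from the one-dimensional modules of $k[x,x^{-1}]$ or, for a
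band equal to a shift of its inverse, from the two-dimensional simple modules
of $k\langle x,y\rangle/(x^2-x,y^2-y)$.

\begin{thm1}[Geiss \cite{Ge95}]\label{degeneration}
If a tame algebra lies in the closure of the isomorphism class of $B$, in the
variety of algebra structures of dimension $\dim B$, then $B$ is tame.
\end{thm1}

\begin{proof}[Proof of tameness]
Let $u,v\in\cB$. By \eqref{normal}, either $uv=0$ or $uv=\lambda x$ with
$x\in\cB$ and $w(x)\geq w(u)+w(v)$. For $s\in k$, define $\Lambda_s$ by
multiplying each such structure constant $\lambda$ by
$s^{D(w(x)-w(u)-w(v))}$. For $s\neq0$, the map $u\mapsto s^{-Dw(u)}u$ is an
isomorphism $\Lambda_s\to\Lambda$. The algebra $\Lambda_0$ is generated by the
vertices and arrows of $Q$. In it $\eps^2=\eps$, and all bends and all paths of
weight greater than $1$ vanish. So it is a quotient of a finite-dimensional
clannish algebra, and hence tame. Now apply Theorem~\ref{degeneration}.
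\end{proof}

It remains to find many bands. The $d_p$ corners at $p\in P$ are separated by
$d_p$ \emph{ends} of arcs, where a special arc together with its interior
counts as a single end. Let $\bar h$ be the other end of the arc of $h$, with
$\bar h=h$ for a special arc. A \emph{step} is a pair $(h,h')$ of ends at the
same $p$ such that, turning counterclockwise from $h$ to $h'$, one passes at
least $1$ and at most $d_p-2$ corners. A \emph{tour} is a non-empty sequence of
steps $(h_1,h_1'),\dots,(h_{2n},h_{2n}')$ such that, with indices modulo $2n$,
\[
h'_{i+1}=\overline{h'_i}\quad\text{for odd }i,\qquad
h_{i+1}=\overline{h_i}\quad\text{for even }i .
\]
Tours with the same initial end $h_1$ can be concatenated.

\begin{lemma}\label{tours}
There are tours $U$ and $V$ with the same initial end such that some step of
$V$ does not occur in $U$.
\end{lemma}

\begin{proof}
Let $E$ be a set of ends closed under $h\mapsto\bar h$, and let $\pi$ be a
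permutation of $E$ for which all pairs $(h,\pi h)$ are steps. Applying in turn
$\pi$, the bar, $\pi^{-1}$ and the bar gives another permutation of $E$. Its
cycles show that each $(h,\pi h)$ begins a tour made of steps of $\pi$.

Suppose first that $d_p\geq3$ for all $p$. Take for $E$ all ends, and let $\pi$
advance either by one corner or by $d_p-2$ corners. Since
$\sum d_p=3|\Delta|>3|P|$, some $d_p$ is at least $4$. Starting from an end at
this $p$, the two choices give $U$ and $V$.

Now suppose there are punctures $q$ with $d_q=2$, and call them \emph{small}.
By the inequality in Lemma~\ref{weights}, a small puncture lies on two distinct
triangles, and no other vertex of these is small. The two triangles form a
\emph{digon}, with vertices $p$ and $p'$, possibly equal. If its two corners at
$p$ lead from the end $j$ to the end $l$, then its two corners at $p'$ lead
from $\bar l$ to $\bar j$.

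If one vertex of a digon, say $p'$, has $d_{p'}=3$, then the third triangle at
$p'$ is attached along both sides of the digon. Together they form a
\emph{monogon}, with $q$ and $p'$ inside and four corners at $p$. Its boundary
is not special, since $S$ is not a sphere with four punctures. There are at
least two corners at $p$ outside it, since no triangle has two equal sides.
Hence $d_p\geq6$.

The monogons, and the digons not contained in them, have no triangles in
common. Erase the arcs and punctures in their interiors. Let $E$ be the set of
remaining ends, and let $\pi$ send each of them to the next one
counterclockwise. In going from $h$ to $\pi h$ at $p$, one passes a single
corner with $d_p\geq3$, or two corners of a digon with $d_p\geq4$, or four
corners of a monogon with $d_p\geq6$. So each $(h,\pi h)$ is a step.

Choose a digon, inside a monogon if there is one, and label it as above. Let
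$(h,h')$ be the step of $\pi$ that passes over its corners from $j$ to $l$, and
let $U$ be a tour of steps of $\pi$ beginning with $(h,h')$. Replace this first
step by the three steps
\[
(h,l),\qquad(\bar j,\bar l),\qquad(j,h') ,
\]
the middle one passing $d_{p'}-2$ corners. The result is a tour $V$, and it
suffices to see that $(\bar j,\bar l)$ is not a step of $\pi$. If there is a
monogon, this holds because $p'$ was erased. Otherwise $d_{p'}-2\geq2$, so a
step of $\pi$ from $\bar j$ to $\bar l$ would pass over a digon with the same
sides as ours. Then $S$ would be a sphere with four punctures, made either of
two digons or of one digon with two special sides.
\end{proof}

\begin{proof}[Proof of exponential growth property]
Let $C$ be the quotient of $A$ by the bends and by the paths along each
$\omega_p$ that begin and end with ordinary arrows and contain $d_p-1$ of them.
For $d_p=2$ this just deletes two arrows from $Q$. The algebra $C$ is
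finite-dimensional and clannish. Both sides of \eqref{rel} vanish in $C$, so
$C$ is a quotient of $\Lambda$.

We first show that $\mu(d)$, computed for $\Lambda$, is at least the number of
classes of bands of $C$ of least period $d$. Take $\mu(d)$ parametrizing
bimodules. For each such band, one of them has infinitely many fibres
isomorphic to members of the family of Theorem~\ref{clans}. The set of
$\nu\in k$ giving such fibres is constructible by Chevalley's theorem, and so
it is cofinite. Two cofinite sets meet, so inequivalent bands need different
bimodules.

A step determines a path along a puncture cycle, from the first corner passed
to the last. A tour with paths $u_1,\dots,u_{2n}$ determines the word
$u_1u_2^{-1}u_3\cdots u_{2n}^{-1}$, where we insert $\eps$ after each factor
that ends at a special arc. The periodic repetition of this word is a band of
$C$. Indeed, at a junction either $\eps$ is inserted or the two adjacent
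letters come from different corners, and each $u_i$ has no bend and at most
$d_p-2$ ordinary arrows. The steps can be read off from the word, since they
are the maximal runs of direct or of inverse letters once the loops are
omitted.

Take $U$ and $V$ from Lemma~\ref{tours}, and replace them by powers whose words
have the same length $L$. These two words are different. So the concatenations
of $m$ factors $U$ or $V$ give $2^m$ different words of length $mL$, and hence
$2^m$ bands of period at most $mL$. A class of such bands has at most $2mL$
members. Therefore
\[
\sum_{d\leq mL}\mu(d)\ \geq\ \frac{2^m}{2mL}\qquad\text{for all }m\geq1 .
\]
It follows that, for any $r$ with $1<r<2^{1/L}$, we have $\mu(d)>r^d$ for
infinitely many $d$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] The weights exist for exactly the surfaces in the Theorem. Adding
them first by punctures and then by triangles gives $|P|<|\Delta|$, that is,
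$|M|+4g>4$.
\item[(2)] The proof also shows, for every $\TT$, that $\Lambda$ is periodic as
a bimodule with period dividing $4$. Counting $\cB$ gives
$\dim\Lambda=\sum_{p\in P}n_p^2$, where $n_p$ is the length of $\omega_p$.
\end{itemize}
\end{rem}

\end{document}
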